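\documentclass{amsart}

\theoremstyle{definition}
\newtheorem{ex}{Example}

\theoremstyle{plain}
\newtheorem{defin}{Definition}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CN}{\mathbb{C}^{N}}
\newcommand{\CNp}{\mathbb{C}^{N'}}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}

\begin{document}
\title[A short proof of a reflection principle]{A short proof of the
reflection principle for nondegenerate CR--maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self--contained proof of Lamel's reflection principle
for nondegenerate CR--maps. A single family of quadratic discs takes
the place of the extension and boundary regularity theorems on which
the original proof rests.
\end{abstract}
\maketitle

\section{Nondegenerate CR--maps}

Let $M\subset\CN$ and $M'\subset\CNp$ be generic real--analytic
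submanifolds through the origin, of codimensions $d$ and $d'$. Let
$\rho$ be a defining function for $M$ near $0$, and let
$\rho'(Z',\bar Z')=(\rho'_1,\dots,\rho'_{d'})$ be a real--analytic
defining function for $M'$ near $0$. We write $\rho'_{l,Z'}$ for the
complex gradient of $\rho'_l$. A map $H\colon M\to M'$ is CR if its
components are annihilated by the CR--vector fields of $M$. The
following condition was introduced by Lamel \cite{La1}.

\begin{defin}\label{D:nondeg}
Let $H\colon M\to M'$ be a CR--map of class $C^{k_0}$ with $H(0)=0$.
For $k\leq k_0$, let $E_k(0)\subset\CNp$ be the complex span of the
vectors
\[
L_1\cdots L_j\,\rho'_{l,Z'}(H,\bar H)\big|_{0},
\qquad 0\leq j\leq k,\quad 1\leq l\leq d',
\]
where $L_1,\dots,L_j$ are arbitrary CR--vector fields on $M$. The map
$H$ is $k_0$--nondegenerate at $0$ if $k_0$ is the least $k$ for which
$E_k(0)=\CNp$.
\end{defin}

By the Leibniz rule, these spaces do not depend on the choice of
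$\rho'$. A wedge with edge $M$ is a set
$\hat W_\Gamma=\{Z\in U\colon\rho(Z)\in\Gamma\}$, where $U$ is an open
neighbourhood of $0$ in $\CN$ and $\Gamma\subset\R^d$ is a nonempty
open convex cone. Our purpose is to reprove the main result of
\cite{La1}.

\begin{thm}[Lamel]\label{T:main}
Let $H\colon M\to M'$ be a CR--map of class $C^{k_0}$, with $H(0)=0$,
which is $k_0$--nondegenerate at $0$. Suppose that $H$ has a continuous
extension to $M\cup\hat W_\Gamma$ which is holomorphic in the wedge
$\hat W_\Gamma$. Then $H$ extends holomorphically to a full
neighbourhood of $0$ in $\CN$.
\end{thm}

\begin{ex}
Take $M=\R^N$ and $M'=\{Z'\in\C^2\colon Z'_2=\bar Z'_1\}$. For a
continuous function $f$ with $f(0)=0$, the map $H=(f,\bar f)$ is
$0$--nondegenerate. Theorem~\ref{T:main} says that $f$ is
real--analytic near $0$ if it extends to two opposite wedges. So the
theorem contains the classical Edge--of--the--Wedge theorem, which any
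proof must either quote or reprove. Here it is reproved in a few lines.
\end{ex}

The proof in \cite{La1} first expresses $H$ through the derivatives of
$\bar H$, by the method which goes back to Lewy \cite{Le} and Pinchuk
\cite{Pi}. We keep this step. To exploit the resulting identity,
\cite{La1} passes to normal coordinates, flattens $M$ by a
nonholomorphic map, compares two kinds of wedges, and quotes three
theorems:
\begin{enumerate}
\item regularity of class $C^{k_0}$ up to the edge of a wedge
(\cite[Theorem~7.5.1]{BER}; see also \cite{Ro});
\item the Edge--of--the--Wedge theorem with parameters
\cite[\S2]{BJT};
\item a criterion for a CR--function to extend when its restrictions
to certain totally real slices do \cite[\S1.7]{BER}.
\end{enumerate}
A later version of the argument, for hypersurfaces \cite{KLX}, has the
same outline. The analogues for smooth manifolds \cite{La2,BX} use
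almost holomorphic extensions and Fourier analysis.

We use none of these results, and no normal form. Complexifying all the
variables of an arbitrary parametrization of $M$ produces a
holomorphic map on an ordinary wedge with edge $\R^m$. This removes the
parameters from (2) and makes (3) unnecessary. What remains of (1) and
(2) follows from the discs
\[
\lambda\mapsto\lambda u+(1-\lambda^2)w ,
\]
whose values at $\lambda=\pm1$ do not depend on $w$. The maximum
principle on the upper half of these discs gives the regularity, and
the mean value property on the whole disc gives the extension. Apart
from the implicit function theorem, only elementary function theory is
needed.

Complexifying a parametrization is the classical way to extend
real--analytic CR--functions (see \cite{To}). Both statements in
Lemma~\ref{L:main} below are known. The proof of part (b) is Rudin's
\cite{Ru}, with quadratic discs in place of his fractional linear
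ones. Slicing by discs was applied to continuity at the edge in
\cite{BKP}. We have not seen the proof of part (a) elsewhere.

\section{Preliminaries}\label{S:prel}

Fix a unit vector $v\in\R^m$. For $0<\epsilon<1$ put
\[
W_\epsilon=\{w\in\C^m\colon |w|<\epsilon,\ \imag w=tu
\text{ for some } t\geq0,\ u\in\R^m,\ |u-v|<\epsilon\}.
\]
The real points of $W_\epsilon$ form its \emph{edge}. The other points
form an open set, on which $v\cdot\imag w>0$. Adapting the terminology
of \cite{BER,La1}, we say that a germ $f$ at $0\in\R^m$
\emph{extends up} if it has a continuous extension to some
$W_\epsilon$ which is holomorphic off the edge. It \emph{extends down}
if the same holds with $-W_\epsilon$ in place of $W_\epsilon$. The
extension is again denoted by $f$.

If $f$ extends up, then $\bar f$ extends down, by
$w\mapsto\overline{f(\bar w)}$. If a vector--valued germ $g$ extends
down and $\Upsilon$ is holomorphic near $g(0)$, then $\Upsilon\circ g$
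extends down.

\begin{lem}\label{L:main}
Let $f$ be a germ at $0\in\R^m$ which extends up.
\begin{enumerate}
\item[(a)] If $f$ is of class $C^1$ near $0$ in $\R^m$, then each
$\partial f/\partial x_j$ extends up.
\item[(b)] If $f$ also extends down, then $f$ is the restriction of a
function holomorphic near $0$ in $\C^m$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\epsilon$ so that the hypotheses hold on $W_\epsilon$, on its
edge, or on $-W_\epsilon$, as appropriate. Let $\delta=\epsilon/4$ and
\[
D(u,w,\lambda)=\delta\bigl(\lambda u+(1-\lambda^2)w\bigr),
\]
for $u\in\R^m$, $w\in\C^m$, $\lambda\in\C$ with $|u-v|\leq\delta$,
$|w|<\delta$, $|\lambda|\leq1$. Then $|D|<\epsilon$. Since
$1-\lambda^2=1-|\lambda|^2-2i\lambda\imag\lambda$, we have
\begin{equation}\label{E:im}
\imag D=\delta\,(\imag\lambda)\bigl(u-2\real(\lambda w)\bigr)
\qquad\text{if $w$ is real or $|\lambda|=1$.}
\end{equation}
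The last factor is within $3\delta<\epsilon$ of $v$. So in both cases
of \eqref{E:im}, the point $D$ lies in $\pm W_\epsilon$ when
$\pm\imag\lambda\geq0$, and it is real exactly when $\lambda$ is real.
Put $F=f\circ D$ wherever this is defined. For fixed $\lambda$ on the
unit circle, $F$ is holomorphic in $w$: for $\lambda\neq\pm1$ because
$D$ stays off the edge, and for $\lambda=\pm1$ because $D$ does not
depend on $w$.

(a) Let $\partial_jf$ mean $\partial f/\partial x_j$ on the edge and
$\partial f/\partial w_j$ off it. We must show that this function is
continuous on a smaller wedge. Let
$\Delta=\{|\lambda|\leq1,\ \imag\lambda\geq0\}$, and take $w=x$ real.
The derivative $\partial F/\partial x_j$ is continuous in
$(u,x,\lambda)$ as long as $\lambda\in\partial\Delta$. On the closed
diameter this holds because $f$ is $C^1$ on the edge. On the closed
semicircle it follows from Cauchy's formula in $w$, since $F$ is
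jointly continuous. Hence, as $h\to0$ through real values, the
quotients
\[
\frac{F(u,x+he_j,\lambda)-F(u,x,\lambda)}{h}
\]
converge uniformly on $K\times\partial\Delta$, where
$K=\{(u,x)\colon|u-v|\leq\delta,\ |x|\leq\delta/2\}$. They are
continuous on $K\times\Delta$ and holomorphic in $\lambda$ inside
$\Delta$. By the maximum principle they converge uniformly on
$K\times\Delta$, so their limit
$\delta(1-\lambda^2)\,(\partial_jf)\circ D$ is continuous there.
Taking $\lambda=it$, we find that the composition of $\partial_jf$
with
\[
K\times[0,1]\ni(u,x,t)\mapsto\delta\bigl((1+t^2)x+itu\bigr)
\]
is continuous. This map has compact domain, so it is a quotient map
onto its image, and $\partial_jf$ is continuous on that image. The
image contains $W_{\delta^2/2}$.

(b) The two extensions define a continuous function on
$W_\epsilon\cup(-W_\epsilon)$, and
\[
G(w)=\frac1{2\pi}\int_0^{2\pi}F(v,w,e^{i\theta})\,d\theta
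\]
is holomorphic for $|w|<\delta$. For real $x$, the function
$\lambda\mapsto F(v,x,\lambda)$ is continuous on the closed unit disc
and holomorphic in the open disc off the real axis. By Morera's theorem
it is holomorphic in the whole open disc. Therefore
$G(x)=F(v,x,0)=f(\delta x)$.
\end{proof}

\section{Proof of the Reflection Principle}

Let $m=\dim_\R M$ and $n=m-N$. Take any real--analytic parametrization
$\psi\colon(\R^m,0)\to(M,0)$, and extend it to a holomorphic map
$\psi\colon(\C^m,0)\to(\CN,0)$. Since $M$ is generic, this map is a
submersion, so it can be completed to holomorphic coordinates
$(\psi,\chi_1,\dots,\chi_n)$ near $0\in\C^m$. Write
$\partial/\partial\chi_j=\sum_ka_{jk}(w)\,\partial/\partial w_k$. The
$n$ real--analytic vector fields
\[
\Lambda_j=\sum_k a_{jk}(x)\frac{\partial}{\partial x_k}
\]
on $\R^m$ are linearly independent and annihilate $\psi$. They are
therefore a basis of the CR--vector fields of $M$, read in the
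parametrization. Put $f=H\circ\psi$, so that $\Lambda_jf=0$ on $\R^m$.

We first check that $f$ extends up. As $\rho\circ\psi$ vanishes on
$\R^m$, we can write
\[
\rho(\psi(w))=A(w)\imag w
\]
with a continuous real $d\times m$ matrix $A$. Since $\rho\circ\psi$ is
a submersion at $0$, the matrix $A(0)$ is onto, and there is a unit
vector $v$ with $A(0)v\in\Gamma$. Then $A(w)u\in\Gamma$ for $w$ near
$0$ and $u$ near $v$. So for this $v$ and small $\epsilon$, the map
$\psi$ sends the nonreal points of $W_\epsilon$ into $\hat W_\Gamma$,
and $f$ extends up. By repeated use of Lemma~\ref{L:main}(a), so do its
derivatives of order at most $k_0$. Consequently
\[
g(x)=\bigl(x,(\partial^\beta\bar f(x))_{|\beta|\leq k_0}\bigr)
\]
extends down.

Next we express $f$ through $g$, as in \cite{La1}. Let $P$ be a product
of at most $k_0$ of the $\Lambda_j$, possibly empty, and let
$1\leq l\leq d'$. For fixed $X\in\CNp$ near $0$, the chain rule gives
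\[
P\bigl[\rho'_l(X,\bar f(x))\bigr]=\Phi_{P,l}(X,g(x)),
\]
where $\Phi_{P,l}$ is holomorphic near $(0,g(0))$. Differentiation in
$X$ commutes with $P$. So does the substitution $X=f(x)$, because
$\Lambda_jf=0$ and everything is holomorphic in $X$. Since $H$ maps $M$
into $M'$, we obtain
\begin{equation}\label{E:system}
\Phi_{P,l}(f,g)=P\bigl[\rho'_l(f,\bar f)\bigr]=0,
\qquad
\frac{\partial\Phi_{P,l}}{\partial X}(f,g)
=P\bigl[\rho'_{l,Z'}(f,\bar f)\bigr].
\end{equation}
By the Leibniz rule, any product of at most $k_0$ CR--vector fields is
a linear combination of the operators $P$, with functions as
coefficients. Hence the gradients in \eqref{E:system}, evaluated at
$0$, span $E_{k_0}(0)=\CNp$. Choose $N'$ pairs $(P,l)$ for which they
form a basis, and apply the holomorphic implicit function theorem to
the corresponding equations $\Phi_{P,l}=0$. It gives a map $\Upsilon$,
holomorphic near $g(0)$, such that
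\[
f=\Upsilon\circ g\qquad\text{near $0$ in $\R^m$.}
\]

Thus $f$ extends down as well as up. By Lemma~\ref{L:main}(b), it is
the restriction of a map $\tilde f$ holomorphic near $0\in\C^m$. The
derivatives $\partial\tilde f/\partial\chi_j$ equal $\Lambda_jf=0$ on
$\R^m$, so they vanish identically. Hence
$\tilde f=\tilde H\circ\psi$ with $\tilde H$ holomorphic near
$0\in\CN$, and $\tilde H=H$ on $M$ near $0$. This is the required
extension.

It also agrees with $H$ in the wedge. For real $x$ near $0$ and $u$
near $v$, the map $\lambda\mapsto(\tilde H-H)(\psi(x+\lambda u))$ is
holomorphic in a small upper half--disc and has zero boundary values on
the diameter, so it vanishes. As $\psi$ is open, $\tilde H=H$ on open
subsets of $\hat W_\Gamma$ arbitrarily close to $0$. Since $\Gamma$ is
convex and $\rho$ is part of a real coordinate system,
$\hat W_\Gamma\cap V$ is connected for arbitrarily small
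neighbourhoods $V$ of $0$, and the identity theorem applies. \qed

\begin{thebibliography}{99}

\bibitem{BER}
M.~S. Baouendi, P.~Ebenfelt, and L.~P. Rothschild,
\emph{Real submanifolds in complex space and their mappings},
Princeton Mathematical Series 47, Princeton University Press, 1999.

\bibitem{BJT}
M.~S. Baouendi, H.~Jacobowitz, and F.~Treves,
\emph{On the analyticity of CR mappings},
Ann. of Math. (2) \textbf{122} (1985), 365--400.

\bibitem{BKP}
L.~Baracco, T.~V. Khanh, and S.~Pinton,
\emph{Uniform regularity in a wedge and regularity of traces of CR
functions}, J. Geom. Anal. \textbf{20} (2010), 996--1007.

\bibitem{BX}
S.~Berhanu and M.~Xiao,
\emph{On the $C^\infty$ version of the reflection principle for
mappings between CR manifolds}, arXiv:1411.2037.

\bibitem{KLX}
I.~Kossovskiy, B.~Lamel, and M.~Xiao,
\emph{Regularity of CR--mappings into Levi--degenerate hypersurfaces},
arXiv:1609.00652.

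\bibitem{La1}
B.~Lamel,
\emph{A reflection principle for real--analytic submanifolds of complex
spaces}, arXiv:math/9904118.

\bibitem{La2}
B.~Lamel,
\emph{A $C^\infty$--regularity theorem for nondegenerate CR mappings},
arXiv:math/0012010.

\bibitem{Le}
H.~Lewy,
\emph{On the boundary behavior of holomorphic mappings},
Accad. Naz. Lincei \textbf{35} (1977), 1--8.

\bibitem{Pi}
S.~I. Pinchuk,
\emph{On the analytic continuation of holomorphic mappings},
Mat. Sb. \textbf{98(140)} (1975), 416--435.

\bibitem{Ro}
J.-P. Rosay,
\emph{\`A propos de ``wedges'' et d'``edges'', et de prolongements
holomorphes}, Trans. Amer. Math. Soc. \textbf{297} (1986), 63--72.

\bibitem{Ru}
W.~Rudin,
\emph{Lectures on the edge--of--the--wedge theorem},
CBMS Regional Conference Series in Mathematics 6, Amer. Math. Soc.,
1971.

\bibitem{To}
G.~Tomassini,
\emph{Tracce delle funzioni olomorfe sulle sottovariet\`a analitiche
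reali d'una variet\`a complessa},
Ann. Scuola Norm. Sup. Pisa (3) \textbf{20} (1966), 31--43.

\end{thebibliography}
\end{document}
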